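\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\HH}{\mathrm H}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
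\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Abelian varieties not generated by Shimura varieties]{Abelian varieties which are not generated by classical Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an abelian variety of dimension at least two with big monodromy, over a number field, lies outside the Tannakian category generated by the \'etale cohomology of all unitary, symplectic and orthogonal Shimura varieties of abelian type. The obstruction is a regularity property of the Hodge--Tate weights of the monodromy Lie algebra, which we establish without assuming Kottwitz's conjectural description of this cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}
Let $K$ be a number field with absolute Galois group $\Gamma_K$, and let $\ell$ be a prime. Much of what is known about the relation between $\ell$-adic representations of $\Gamma_K$ and automorphic forms goes back to one construction.

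\begin{example}\label{ex:cohomology}
Let $(G,X)$ be a Shimura datum whose reflex field lies in $K$, let $U\subset G(\mathbb A_f)$ be a neat compact open subgroup, and let $\xi$ be an algebraic representation of $G$ over $\Qlbar$. Then $\Gamma_K$ acts on the \'etale cohomology $\HH^i(\Sh_U(G,X)_{\Qbar},\xi)$.
\end{example}

We may enlarge this supply by extending $K$, twisting by characters, and forming tensor products, duals, sums and subquotients, with different Shimura varieties in different factors. Does one obtain the cohomology of every variety over a number field in this way? Every elliptic curve over $\Q$ is obtained, by modularity. The general expectation is that a typical abelian surface is not. We prove this for all \emph{classical} Shimura varieties. These include every Shimura variety of type $A$ or $C$, hence all Siegel, Hilbert, quaternionic and unitary ones, and every adjoint Shimura variety of abelian type.

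\begin{thm}\label{thm:main}
Let $A$ be an abelian variety over a number field, and let $\ell$ be any prime. Suppose that $\HH^1(A_{\Qbar},\Qlbar)$ is generated by classical Shimura varieties.
\begin{enumerate}[(i)]
\item Every simple ideal of the Lie algebra of its algebraic monodromy group is isomorphic to $\mf{sl}_2$.
\item If the Shimura varieties have no even orthogonal factor, then every simple isogeny factor $B$ of $A_{\Qbar}$ has complex multiplication or is of $\GL_2$-type. That is, $\End(B)\otimes\Q$ contains a field of degree $2\dim B$ or $\dim B$.
\end{enumerate}
In particular, for every $n\geq5$, the Jacobian of $y^2=x^n-x-1$ is not generated by classical Shimura varieties.
\end{thm}

The terms are made precise in Definitions \ref{defn:classical} and \ref{defn:generated}. Factors of $\GL_2$-type do occur: a simple abelian variety of $\GL_2$-type over $\Q$ is a quotient of the Jacobian of a modular curve \cite[Cor.~10.2]{KW09}.

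\subsection{Discussions: earlier work and remaining cases}
Unpublished computations of Clozel and Harris, reported in the introduction of \cite{HLTT16}, predict that non-polarizable automorphic Galois representations do not occur in the cohomology of Shimura varieties. Johansson and Thorne \cite{JT} showed that this needs a correction. They proved that strongly irreducible subquotients of intersection cohomology are conjugate self-dual up to twist, assuming two conjectures: one on Galois representations attached to discrete automorphic representations, and a consequence of Kottwitz's description of the cohomology by Arthur parameters. The same conjectural picture predicts that the Hodge--Tate cocharacters which occur are regular in the monodromy group.

Theorem \ref{thm:main} is unconditional, concerns the whole Tannakian category, and excludes self-dual representations of $\Gamma_\Q$. We do not compute the cohomology, and we use no multiplicity formula. The recent inputs are the congruence relation of Wu \cite{Wu} and Daniels--van Hoften--Kim--Zhang \cite{DvHKZ}, and Shin's weak transfer \cite{Shi24}, whose one hypothesis was removed by Halleck-Dub\'e \cite{HD}.

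Our result does not cover all Shimura varieties. It omits the covers of orthogonal Shimura varieties defined by spin groups of large rank, for which we lack the transfer to general linear groups. It also omits those not of abelian type. We therefore leave open the following.

\begin{question}
Does Theorem \ref{thm:main} hold when all Shimura varieties are allowed?
\end{question}

\subsection{Sketch of proof}
An abelian surface has the repeated Hodge--Tate weights $0,0,1,1$. This is no obstruction by itself, since the tensor product of two elliptic curves also has a repeated weight. We look instead at the weights of the monodromy Lie algebra, because this algebra passes to a quotient under every Tannakian operation. The device goes back to Deligne \cite[\S7.6]{Del72}, and is used with Frobenius slopes by Brommer-Wierig and Lam \cite{BWL}. In both places it shows that an object is not generated by abelian varieties, whose adjoint weights lie in $[-1,1]$.

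We prove a bound in the other direction for Shimura varieties: no root of the monodromy Lie algebra has weight $0$, up to one controlled exception in the even orthogonal case. If every root has weight $\pm1$, then no sum of two positive roots is a root, and only $\mf{sl}_2$ survives.

To prove the bound, take a Hecke eigenspace $W$ in interior cohomology. Weak transfer attaches to its eigenvalues a Galois representation $R$, which is a sum of pieces with essentially distinct Hodge--Tate weights. We do not know $W$ in terms of $R$. However, the congruence relation expresses ratios of Frobenius eigenvalues on $W$ through those on $R$, and this forces $\End(W)$ into the Tannakian category of $R$. Congruence relations have been used in a similar way by Nekov\'a\v r \cite{Nek18}. The rest of the cohomology comes from the boundary and is handled by induction, as in Morel's argument recorded in \cite{JT}.

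\subsection{Notation}
We fix $\Qbar\subset\C$ and an isomorphism $\Qlbar\simeq\C$, and write $\C_\ell$ for the completion of $\Qlbar$. Number fields are subfields of $\Qbar$. A Galois representation is a continuous finite-dimensional $\Qlbar$-representation of some $\Gamma_K$. We write $\langle V_1,\dots,V_r\rangle$ for the Tannakian category generated by the $V_i$. The letter $\tau$ denotes an embedding $\Qbar\to\Qlbar$.

\section{Reminder on Galois representations and Shimura varieties}

\subsection{Monodromy and Sen operators}
For a Galois representation $V$, let $\mathbf G_V$ be the Zariski closure of the image of $\Gamma_K$ on the semisimplification $V^{\rm ss}$. It is reductive, and its Lie algebra $\mf g_V$ does not change when $K$ is enlarged. By a \emph{simple factor} of $V$ we mean a simple ideal of $\mf g_V$.

An embedding $\tau$ determines a decomposition group at $\ell$. A sufficiently small open subgroup of it fixes a field of definition of $V^{\rm ss}$, and so acts semilinearly on $V^{\rm ss}\otimes_{\Qlbar}\C_\ell$. Let $\Theta_{V,\tau}$ be the Sen operator of this action \cite{Sen80}. Its eigenvalues are the generalized Hodge--Tate weights of $V$ at $\tau$, which we call the \emph{$\tau$-weights}; the sign convention will not matter. The Sen operator is functorial and compatible with tensor products, so it lies in $\mf g_V\otimes\C_\ell$. For a simple factor $\mf l$, we write $\Theta_{\mf l,\tau}$ for its component in $\mf l\otimes\C_\ell$.

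\begin{lem}\label{lem:factors}
Let $V\in\langle V_1,\dots,V_r\rangle$. Every simple factor of $V$ is isomorphic to a simple factor of some $V_i$, compatibly with the Sen operators at all $\tau$.
\end{lem}

\begin{proof}
Put $V'=\bigoplus V_i$. The unipotent radical of the Zariski closure of $\Gamma_K$ in $\GL(V')$ acts trivially on $V^{\rm ss}$. Hence there is a surjection $\mf g_{V'}\to\mf g_V$, and each simple factor of $V$ is the isomorphic image of one of $V'$. The algebra $\mf g_{V'}$ embeds in $\prod\mf g_{V_i}$ and surjects onto each term. So each of its simple ideals maps isomorphically onto a simple ideal of some $\mf g_{V_i}$. All these maps respect Sen operators.
\end{proof}

\begin{lem}\label{lem:chebotarev}
Let $V,V'$ be semisimple representations of $\Gamma_K$, unramified almost everywhere. Suppose that, for a set of places $v$ of density one, every eigenvalue of $\Frob_v$ on $V$ is an eigenvalue of $\Frob_v$ on $V'$. Then $V\in\langle V'\rangle$.
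\end{lem}

\begin{proof}
For $g\in\mathbf G_{V\oplus V'}$, let $P_g$ be the characteristic polynomial of $g$ on $V'$. The condition $P_g(g|_V)^{\dim V}=0$ is Zariski closed, so it holds for all $g$ by the Chebotarev density theorem. The kernel of $\mathbf G_{V\oplus V'}\to\mathbf G_{V'}$ therefore acts on $V$ by unipotent elements, and it acts faithfully. It is a normal unipotent subgroup of a reductive group in characteristic zero, so it is trivial.
\end{proof}

\subsection{Classical Shimura varieties}
Let $F$ be a totally real field. A \emph{classical group} over $F$ is an inner form of one of the quasi-split groups
\[
\mathrm U_N,\qquad \Sp_{2n},\qquad \SO_{2n+1},\qquad \SO_{2n}^{\eta}.
\]
Here $\mathrm U_N$ is attached to a CM quadratic extension $F'/F$, and $\eta$ is the discriminant character, of order at most two. In the last three cases we put $F'=F$. We write $c$ for the complex conjugation of $F'$, and $\Std$ for the standard representation of the dual group, of dimension $N$, $2n+1$, $2n$, $2n$ respectively.

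For a Shimura datum $(G,X)$ we make the usual assumption that the centre of $G$ has the same split rank over $\Q$ and over $\R$. Then every algebraic representation $\xi$ of $G$ defines a lisse sheaf on $\Sh_U(G,X)$ for $U$ neat. In abelian type, every connected Shimura datum arises from a datum with this property.

\begin{defn}\label{defn:classical}
A Shimura datum $(G,X)$ is \emph{classical} if it is of abelian type and there is a central isogeny
\[
\prod_i\Res_{F_i/\Q}G_i^{\rm der}\longrightarrow G^{\rm der},
\]
where each $G_i$ is a classical group over a totally real field $F_i$. It has \emph{no even orthogonal factor} if the $G_i$ can be chosen among the first three kinds.
\end{defn}

By the axioms of a Shimura datum, each $G_i$ is an inner form of a compact group at every real place. Data of types $A$ and $C$ are always classical, since they are of abelian type and the groups $\mathrm{SU}_N$ and $\Sp_{2n}$ are simply connected.

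\begin{defn}\label{defn:generated}
A Galois representation is \emph{generated by classical Shimura varieties} if, after enlarging $K$, it lies in the Tannakian category generated by finitely many characters and finitely many of the groups in Example \ref{ex:cohomology}, for classical data $(G,X)$.
\end{defn}

Compactly supported cohomology is included, by Poincar\'e duality. We write $\HH^i_!$ for interior cohomology, the image of $\HH^i_c$ in $\HH^i$.

\subsection{Congruence relations and transfer}
We now state the three results on which the proof rests. Let $(G,X)$ have dimension $d$, and let $p\neq\ell$ be a prime at which $G$ is split. Let $r_\mu$ be the minuscule representation of the dual group $\widehat G$ attached to $X$. The Hecke polynomial $H_p(T)$ of Blasius and Rogawski \cite{BR94} has coefficients in the spherical Hecke algebra at $p$. Its value at a Satake parameter $s$ is $\det(T-p^{d/2}r_\mu(s))$. Other normalizations dualize $r_\mu$ or change the power of $p$, which makes no difference below.

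\begin{thm}[\cite{Wu}, \cite{DvHKZ}]\label{thm:congruence}
Let $(G,X)$ be of abelian type, and fix $U$ and $\xi$. For all but finitely many primes $p$ at which $G$ is split, and every place $v\mid p$ of the reflex field, $H_p(\Frob_v)$ acts nilpotently on $\HH^i(\Sh_U(G,X)_{\Qbar},\xi)$.
\end{thm}

Wu treats Hodge type. In \cite{DvHKZ} the relation $H_p(\Frob_v)=0$ is proved for abelian type, with torsion coefficients, at Iwahori level. The form above follows from the case of constant torsion coefficients. Indeed, a lattice in $\xi$ becomes constant modulo $\ell^m$ on a Galois cover obtained by shrinking the level at $\ell$. The Hochschild--Serre spectral sequence then shows that $H_p(\Frob_v)^{2d+1}$ kills its cohomology modulo $\ell^m$, for every $m$. Rationally, the cohomology at hyperspecial level is a summand of that at Iwahori level.

The second result is Shin's weak transfer. It is stated in \cite{Shi24} under the twisted weighted fundamental lemma, which is now a theorem \cite[\S1.14]{HD}.

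\begin{thm}[\cite{Shi24}, \cite{HD}]\label{thm:transfer}
Let $\pi$ be a discrete automorphic representation of a classical group over $F$. There are unitary cuspidal representations $\Pi_j$ of $\GL_{n_j}(\mathbb A_{F'})$ and integers $d_j\geq1$ such that
\begin{equation}\label{eq:isobaric}
\Pi=\mathop{\boxplus}_j\ \mathop{\boxplus}_{k=1}^{d_j}\ \Pi_j\,|\det|^{\frac{d_j+1}{2}-k}
\end{equation}
is a weak transfer of $\pi$. That is, its Satake parameters at almost all places, and its infinitesimal character, are the images of those of $\pi$ under $\Std$ (under standard base change, in the unitary case).
\end{thm}

We regard an infinitesimal character of $\GL_n$ over $F'$ as a multiset of $n$ complex numbers for each embedding $F'\to\C$, and we call these numbers its \emph{entries}.

\begin{thm}\label{thm:galois}
Let $\Sigma$ be a cuspidal representation of $\GL_n(\mathbb A_{F'})$ with $\Sigma^c\simeq\Sigma^\vee|\det|^a$ for some $a\in\Z$. Suppose that at every embedding the entries are integers, no entry has multiplicity greater than two, and some entry has multiplicity one. Then there is a semisimple representation of $\Gamma_{F'}$ with the following properties. At almost all places it is unramified, and its Frobenius eigenvalues are the Satake eigenvalues of $\Sigma$. Its $\tau$-weights are, up to a common sign, the entries at the embedding corresponding to $\tau$.
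\end{thm}

For distinct entries this is the work of many authors; see \cite[Thm.~2.1.1]{BLGGT}. In general $\Sigma$ is weakly regular in the sense of Fakhruddin and Pilloni, and the entry of multiplicity one makes their oddness condition automatic. See \cite[\S9]{FP23} and \cite[\S6.11]{BP}. Repeated entries are needed only for even orthogonal groups.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The criterion}

\begin{defn}\label{defn:regular}
A multiset is \emph{sparse} if it consists of integers, its nonzero elements have multiplicity one, and $0$ has multiplicity at most two. Let $\mf l$ be a simple factor of a Galois representation.
\begin{enumerate}[(i)]
\item It is \emph{regular} if $\Theta_{\mf l,\tau}$ is regular semisimple for every $\tau$.
\item It is \emph{nearly regular} if it is regular, or if $\mf l\simeq\mf{sp}_{2m}$ for some $m\geq1$ and the eigenvalues of $\Theta_{\mf l,\tau}$ on the standard representation are sparse for every $\tau$.
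\end{enumerate}
A Galois representation has \emph{(nearly) regular monodromy} if all its simple factors are (nearly) regular.
\end{defn}

Both properties are preserved by Tannakian operations, by Lemma \ref{lem:factors}. They depend only on the semisimplification, and they are unchanged by enlarging $K$ or by conjugating by an element of $\Gamma_\Q$. Characters have both, since they have no simple factors.

\begin{prop}\label{prop:criterion}
A Galois representation generated by classical Shimura varieties has nearly regular monodromy. If the Shimura varieties have no even orthogonal factor, it has regular monodromy.
\end{prop}

The proof is completed in \S\ref{sec:general}. We begin with a sufficient condition.

\begin{lem}\label{lem:weights}
Let $R$ be a semisimple Galois representation.
\begin{enumerate}[(i)]
\item If its $\tau$-weights are distinct for every $\tau$, then it has regular monodromy.
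\item If $R\simeq R^\vee$ and its $\tau$-weights are sparse for every $\tau$, then it has nearly regular monodromy.
\end{enumerate}
\end{lem}

\begin{proof}
We extend scalars to $\C_\ell$. Suppose that $\Theta_{\mf l,\tau}$ is not regular semisimple. Choose a Cartan subalgebra of $\mf g_R$ containing the semisimple part $\theta$ of $\Theta_{R,\tau}$. Some root $\alpha$ of $\mf l$ vanishes on $\theta$. The corresponding subalgebra $\mf{sl}_2^\alpha$ commutes with $\theta$, so it preserves the eigenspaces of $\theta$, and it acts trivially on those of dimension one. Since it acts faithfully on $R$, this proves (i).

In case (ii), it follows that $R$, as an $\mf{sl}_2^\alpha$-module, is the sum of one standard representation and a trivial one. A nontrivial representation of the simple algebra $\mf l$ is faithful. Hence $R$ has exactly one nontrivial irreducible $\mf l$-summand $M$, and it occurs once. The ideal complementary to $\mf l$ preserves $M$ and acts on it by scalars. Since $R\simeq R^\vee$, we have $M\simeq M^\vee$ as $\mf g_R$-modules, so these scalars vanish.

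A root vector for $\alpha$ acts on $M$ as a nilpotent of rank one. An irreducible semisimple subalgebra of $\End(M)$ containing such an element is $\mf{sl}(M)$ or $\mf{sp}(M)$ \cite[Thm.~1.4]{Kat90}. As $M$ is self-dual, $\mf l=\mf{sp}(M)$. For every $\tau'$, the operator $\Theta_{R,\tau'}$ acts on $M$ through $\Theta_{\mf l,\tau'}$. Its eigenvalues there form part of a sparse multiset, so they are sparse.
\end{proof}

\subsection{Galois representations for classical groups}
Outside the even orthogonal case, the construction below is standard; compare \cite[\S3]{Shi24}.

\begin{prop}\label{prop:standard}
Let $G$ be a classical group over $F$ which is an inner form of a compact group at every real place. Let $\pi$ be a discrete automorphic representation of $G$ with the infinitesimal character of an algebraic representation. There is a semisimple representation $R_\pi$ of $\Gamma_{F'}$, unramified almost everywhere, such that:
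\begin{enumerate}[(i)]
\item at almost all places, its Frobenius eigenvalues agree up to a common scalar with the Satake eigenvalues of the weak transfer of $\pi$;
\item it has nearly regular monodromy, and it has regular monodromy if $G$ is not even orthogonal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ be as in \eqref{eq:isobaric}. We call the terms with a fixed $j$ a \emph{block}. All entries of $\Pi$ lie in $\epsilon+\Z$, where $\epsilon\in\{0,\frac12\}$ depends only on $G$. If $G$ is not even orthogonal, the entries at each embedding are distinct. If $G$ is a form of $\SO_{2n}$, then $\epsilon=0$, and the entries at each embedding are $\pm a_1,\dots,\pm a_n$ for integers $a_1>\dots>a_n\geq0$. They are thus sparse.

We claim that for each cuspidal term of \eqref{eq:isobaric}, its twist by $|\det|^\epsilon$ has a Galois representation with the properties in Theorem \ref{thm:galois}. This twist has integer entries. If $n_j=1$, the claim is class field theory. So let $n_j\geq2$.

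The representation $\Pi_j$ is unitary, and it is algebraic up to a twist by a half-integral power of $|\det|$. By Clozel's purity lemma \cite[Lem.~4.9]{Clo90}, its archimedean parameters restrict on $\C^\times$ to sums of characters $z^a\bar z^{-a}$ with $a\in\frac12\Z$. Therefore $\Pi_j^{c,\vee}$ and $\Pi_j$ have the same entries. On the other hand $\Pi^{c,\vee}\simeq\Pi$, by strong multiplicity one for isobaric representations. So $(\Pi_j^{c,\vee},d_j)$ also defines a block. If this were a different block, then $\Pi$ would contain two copies of a multiset of at least two entries, which is impossible. Hence $\Pi_j^{c,\vee}\simeq\Pi_j$.

Theorem \ref{thm:galois} now applies, unless at some embedding $\Pi_j$ has no entry of multiplicity one. In that case $G$ is a form of $\SO^\eta_{2n}$, we have $n_j=2$ and $d_j=1$, and $\Pi_j$ has entries $0,0$ at some real place $u$. We show that $\Pi_j$ is then dihedral.

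The entries of the other blocks at $u$ are nonzero integers. So for $i\neq j$, the parameter of $\Pi_{i,u}$ has no one-dimensional summand: such a summand would contribute the entries $\frac{d_i+1}{2}-k$ for $1\leq k\leq d_i$, which are non-integral or include $0$. It is therefore a sum of representations $I_a$ induced from $z^a\bar z^{-a}$, with $2a\equiv d_i-1\pmod 2$. We have $\det I_a=\sgn^{2a+1}=\sgn^{d_i}$. Each such $I_a$ thus contributes $2d_i$ to the dimension of $\Pi$, and $\sgn^{d_i^2}=\sgn^{d_i}$ to its central character at $u$. In total the other blocks contribute $\sgn^{n-1}$.

The central character of $\Pi$ is $\eta$, as one sees on Satake parameters. Moreover $\eta_u=\sgn^n$, because $G_u$ is an inner form of the compact group $\SO(2n)$. So the central character $\omega$ of $\Pi_j$ has $\omega_u=\sgn$, and is nontrivial. Since $\Pi_j\simeq\Pi_j^\vee\simeq\Pi_j\otimes\omega^{-1}$, the representation $\Pi_j$ is induced from a Hecke character of a quadratic extension \cite{LL79}. This character is algebraic, since the entries are integers. Inducing its Galois character proves the claim.

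Let $R_\pi$ be the sum of the representations given by the claim. It satisfies (i). Its $\tau$-weights are distinct if $G$ is not even orthogonal. Otherwise they are sparse, and $R_\pi\simeq R_\pi^\vee$ by the Chebotarev density theorem. Lemma \ref{lem:weights} gives (ii).
\end{proof}

\subsection{Interior cohomology}
Fix a classical datum $(G,X)$, groups $G_i$ as in Definition \ref{defn:classical}, a neat level $U$ and an irreducible $\xi$. Put
\[
G'=\prod_i\Res_{F_i/\Q}G_i.
\]
The derived groups of $G$ and $G'$ have the same simply connected cover $G^{\rm sc}$. So $\widehat G$ and $\widehat{G'}$ have the same adjoint group and the same roots. Choose a finite Galois extension $K/\Q$ which splits $G$ and $G'$ and contains the reflex field and all the $F_i'$.

The spherical Hecke operators at almost all primes commute with each other and with $\Gamma_K$. So $\HH^i_!(\Sh_U(G,X)_{\Qbar},\xi)$ is the sum of their generalized eigenspaces, and these are $\Gamma_K$-stable. Let $W$ be the semisimplification of a nonzero one, and let $s_p\in\widehat G$ be its Satake parameter at a prime $p$ that splits completely in $K$.

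\begin{lem}\label{lem:discrete}
There is a discrete automorphic representation $\pi=\bigotimes_i\pi_i$ of $G'$, with the infinitesimal character of an algebraic representation, such that for almost all $p$ split completely in $K$ the Satake parameter of $\pi_p$ and $s_p$ are conjugate in the adjoint dual group.
\end{lem}

\begin{proof}
We pass to Betti cohomology. Let $\mathbb T$ be the algebra generated by the double cosets of the elements $\lambda(p)$, where $\lambda$ lies in the coroot lattice and $p$ is a completely split prime outside a finite set, which we enlarge as needed. By the Satake isomorphism, a character of $\mathbb T$ amounts to a semisimple conjugacy class in the adjoint dual group for each such $p$.

These operators come from $G^{\rm sc}$. By strong approximation they preserve each connected component $\Delta\backslash X^+$ of the Shimura variety, and act on it by correspondences defined by elements of $G^{\rm sc}(\Q)$. The same holds for the locally symmetric spaces of $G'$. The actions are compatible with pullback along the finite covers between such components.

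The character of $\mathbb T$ given by $(s_p)$ therefore occurs in $\HH^i_!(\Delta\backslash X^+,\xi)$ for some component. This component is finitely covered by $\Delta'\backslash X^+$ for any sufficiently small congruence subgroup $\Delta'$ of $(G')^{\rm der}(\Q)$. The cocentre of $G'$ is compact at infinity, so neat arithmetic subgroups of $G'$ lie in its derived group. We may thus take $\Delta'\backslash X^+$ to be a component of an adelic locally symmetric space of $G'$. Pull $\xi$ back to $(G')^{\rm der}$ and extend it to an algebraic representation $\xi'$ of $G'$. Pullback along a finite cover is injective on interior cohomology. So our character occurs in the interior cohomology of $G'$ with coefficients in $\xi'$.

Interior classes are represented by square-integrable harmonic forms, and these belong to the discrete spectrum \cite{BG83}. This gives $\pi$. Its infinitesimal character is that of the dual of $\xi'$, by Wigner's lemma.
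\end{proof}

\begin{prop}\label{prop:interior}
The representation $W$ has nearly regular monodromy. It has regular monodromy if no $G_i$ is even orthogonal.
\end{prop}

\begin{proof}
Take $\pi$ as in Lemma \ref{lem:discrete}, and put
\[
R=\bigoplus_i\big(\mathrm{Ind}_{\Gamma_{F_i'}}^{\Gamma_\Q}R_{\pi_i}\big)\big|_{\Gamma_K}.
\]
This is a sum of conjugates of the $R_{\pi_i}$. By Proposition \ref{prop:standard}(ii), it has the property that we want for $W$.

Let $v$ be a place of $K$ above a sufficiently large completely split prime $p$. Such places have density one. By Theorem \ref{thm:congruence}, each eigenvalue of $\Frob_v$ on $W$ has the form $p^{d/2}\chi(s_p)$ for a weight $\chi$ of $r_\mu$. Since $r_\mu$ is irreducible, the difference of two of its weights is a sum of at most $m$ roots, for some $m\geq1$ independent of $v$. Hence each eigenvalue of $\Frob_v$ on $\End(W)$ is a product of at most $m$ numbers $\alpha(s_p)$, with $\alpha$ a root.

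Each root belongs to one factor of $\widehat{G'}$, indexed by an $i$ and a place of $F_i$ above $p$. In each of the four classical cases, a root is a difference of two weights of $\Std$. By Lemma \ref{lem:discrete} and Proposition \ref{prop:standard}(i), $\alpha(s_p)$ is then a ratio of two Frobenius eigenvalues of $R_{\pi_i}$ at a place of $F_i'$ above $p$. The eigenvalues at all these places occur among those of $\Frob_v$ on $R$.

It follows that every eigenvalue of $\Frob_v$ on $\End(W)$ is an eigenvalue on $(R\otimes R^\vee)^{\otimes m}$. Lemma \ref{lem:chebotarev} gives
\[
\End(W)\in\langle R\rangle.
\]
The kernel of $\mf g_W\to\mf g_{\End(W)}$ consists of scalars. So $W$ and $\End(W)$ have the same simple factors, with the same Sen operators. We conclude by Lemma \ref{lem:factors}.
\end{proof}

\subsection{General case}\label{sec:general}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
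By Lemma \ref{lem:factors} it suffices to treat $\HH^i(S_{\Qbar},\xi)$ for a single classical Shimura variety $S=\Sh_U(G,X)$ and an irreducible $\xi$. We use induction on $\dim S$. If $\dim S=0$, then $G$ is a torus, an open subgroup of $\Gamma_K$ acts through an abelian quotient, and there are no simple factors.

Let $j\colon S\to S^{\min}$ be the minimal compactification, with boundary $\partial$. There is an exact sequence
\[
0\to\HH^i_!(S_{\Qbar},\xi)\to\HH^i(S_{\Qbar},\xi)\to\HH^i(\partial_{\Qbar},\mathrm Rj_*\xi|_\partial).
\]
Proposition \ref{prop:interior} handles the first term. Every irreducible constituent of the last term occurs in $\HH^a_c(Z_{\Qbar},\mathrm R^bj_*\xi|_Z)$ for some boundary stratum $Z$.

The stratum $Z$ is the quotient by a finite group of a Shimura variety $S_1$ of smaller dimension, whose group $G_1$ is the Hermitian part of the Levi quotient of a parabolic subgroup of $G$. By Pink's theorem \cite[Thm.~5.3.1]{Pin92}, $\mathrm R^bj_*\xi|_Z$ is a direct summand of the pushforward of the sheaf on $S_1$ attached to an algebraic representation of $G_1$. Pink allows the domain of a Shimura datum to be a finite cover of a conjugacy class. This only repeats connected components, and is harmless after enlarging $K$.

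The datum of $S_1$ is again classical. Indeed, a Levi subgroup of $G_i$ is a product of general linear groups over division algebras and a smaller group of the same kind as $G_i$. For unitary groups, symplectic groups, and orthogonal groups of type $D^{\mathbb H}$, the semisimple Hermitian part is a normal subgroup of this smaller group. For orthogonal groups of types $B$ and $D^{\R}$, the semisimple Hermitian part of a proper Levi subgroup is trivial or a form of $\SL_2$. This also shows that $S_1$ has no even orthogonal factor if $S$ has none.

By Poincar\'e duality, the compactly supported cohomology of $S_1$ is dual, up to a Tate twist, to its cohomology with dual coefficients. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Abelian varieties}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V=\HH^1(A_{\Qbar},\Qlbar)$. It is semisimple \cite{Fal83}, and it is Hodge--Tate with two weights differing by one. So each $\Theta_{V,\tau}$ is semisimple, and its eigenvalues on $\mf g_V\subset V\otimes V^\vee$ lie in $\{-1,0,1\}$.

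Let $\mf l$ be a simple factor of $V$. It is nearly regular by Proposition \ref{prop:criterion}. Suppose first that it is regular. Then every root takes the value $\pm1$ on $\Theta_{\mf l,\tau}$, and the roots with value $1$ form a positive system. If $\mf l$ had rank at least two, the sum of two adjacent simple roots would be a root with value $2$. So $\mf l\simeq\mf{sl}_2$.

Otherwise $\mf l\simeq\mf{sp}_{2m}$, and $\Theta_{\mf l,\tau}$ has sparse eigenvalues $\pm a_1,\dots,\pm a_m$ on the standard representation. The long roots take the values $\pm2a_i$, and the $a_i$ are integers. Hence all $a_i$ vanish, and sparseness forces $m=1$. This proves (i).

In case (ii), every simple factor is a regular $\mf{sl}_2$, so $\Theta_{\mf l,\tau}$ has eigenvalues $\pm\frac12$ on its standard representation. An irreducible $\mf g_V$-summand of $V$ is the twist by a character of a tensor product $\bigotimes_{\mf l}\mathrm{Sym}^{b_{\mf l}}$. Its largest and smallest $\tau$-weights differ by $\sum b_{\mf l}$. So $\sum b_{\mf l}\leq1$, and the summand has dimension at most two.

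Let $B$ be a simple isogeny factor of $A_{\Qbar}$. Let $e$ be the degree of the centre of the division algebra $\End(B)\otimes\Q$, and let $f^2$ be its dimension over that centre. By Faltings' theorem on endomorphisms \cite{Fal83}, the irreducible $\mf g_V$-summands of $\HH^1(B,\Qlbar)$ have dimension $2\dim B/(ef)$. Hence $ef$ equals $2\dim B$ or $\dim B$. A maximal subfield of $\End(B)\otimes\Q$ has degree $ef$, which proves (ii).

Finally, $x^n-x-1$ has Galois group $S_n$ over $\Q$ \cite{Osa87}. For $n\geq5$, Zarhin's theorem \cite{Zar02} then shows that the Jacobian of $y^2=x^n-x-1$ has monodromy Lie algebra $\mf{gsp}_{2g}$, where $g=\lfloor(n-1)/2\rfloor\geq2$. This is excluded by (i).
\end{proof}

\begin{rmk}
The criterion applies beyond abelian varieties. Suppose that $\dim V\geq5$, that the derived algebra of $\mf g_V$ is $\mf{so}(V)$ or $\mf{sp}(V)$, and that $V$ has nearly regular monodromy. Then every $\tau$-weight of $V$ has multiplicity at most two. This is immediate from Definition \ref{defn:regular}, except for $\mf{so}_5\simeq\mf{sp}_4$, where the weights are a translate of $0,\pm a_1\pm a_2$ with $|a_1|\neq|a_2|$. So a cohomology group of dimension at least five, with full orthogonal or symplectic monodromy and a Hodge number at least three, is not generated by classical Shimura varieties. Examples are the transcendental cohomology of a K3 surface of geometric Picard rank at most $17$, and $\HH^3$ of a quintic threefold, whenever their monodromy is full.
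\end{rmk}

\end{document}
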